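\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Gnhalf}{\mathbb{G}(n,1/2)}
\newcommand{\greedy}{\textsc{RandomGreedy}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fro}{\mathrm{F}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Hardness of Sampling, Counting, and Completing\\ Large Common Induced Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two independent graphs from $\Gnhalf$ have a common induced subgraph of size $(4-o(1))\log_2 n$. Gamarnik, R\'acz, and Schoenbach~\cite{GRS26} proved that online algorithms stop at half of this size. We show that, under the standard planted clique conjecture, $2\log_2 n$ is the exact threshold for \emph{all} efficient algorithms in three tasks. The first two are sampling and approximately counting solutions, where the algorithm must be correct on every input and run in expected polynomial time. The third is completing a partly revealed random solution with high probability. For sampling and counting cliques in $\Gnhalf$, the same proof places the threshold at Karp's value $\log_2 n$. The algorithms rest on an unconditional counting lemma for subgraphs of logarithmic size. It shows that a bound on the norm of a single explicit matrix, which holds for almost all graphs, forces a random induced subgraph on $(2-\eps)\log_2 n$ vertices to be asymptotically uniform. The constant $2$ is best possible.
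\end{abstract}

\section{Introduction}

Let $G_1,G_2\sim\Gnhalf$ be independent. Chatterjee and Diaconis~\cite{CD23} proved that, with high probability, their largest common induced subgraph has $(4-o(1))\log_2 n$ vertices. Gamarnik, R\'acz, and Schoenbach~\cite{GRS26} showed that a greedy algorithm reaches $(2-o(1))\log_2 n$ and that no online algorithm reaches $(2+\eps)\log_2 n$. The same factor of two appears for cliques in one random graph: the optimum is about $2\log_2 n$, greedy reaches about $\log_2 n$~\cite{GM75}, and Karp~\cite{Kar76} asked whether an efficient algorithm can do better.

The evidence for these half-optimal thresholds comes from the overlap gap property, which constrains only restricted classes of algorithms. It leaves the following question unanswered.

\begin{center}
\emph{Is half of the optimum a threshold for unrestricted efficient computation?}
\end{center}

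We give a positive answer for sampling, counting, and completion. Our assumption is the planted clique conjecture in its usual polynomial-time form, which does not mention the constant $2$ or subgraphs of logarithmic size.

\begin{theorem}[Algorithms, informal]
Common induced subgraphs of size $(2-\eps)\log_2 n$ can be sampled almost uniformly, and counted to any relative accuracy, by algorithms that are correct on every input and run in expected polynomial time on a random input. Any part of a random solution of this size can be completed in polynomial time, with high probability.
\end{theorem}

\begin{theorem}[Impossibility, informal]
Under the planted clique conjecture, none of these three tasks has such an algorithm at size $(2+\eps)\log_2 n$.
\end{theorem}

The proofs identify the factor $1/2$ in half-optimality with the exponent $1/2$ in the planted clique threshold $\sqrt n$. They do not rule out a polynomial-time algorithm that finds \emph{some} solution of size $(2+\eps)\log_2 n$ from scratch. We do show that ruling this out would settle Karp's problem, by giving one direction of the average-case reduction asked for in~\cite{GRS26}.

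\subsection{A certified greedy algorithm}

We treat cliques and common induced subgraphs together. Logarithms are to base $2$. The input consists of $d\in\{1,2\}$ graphs $G_1,\dots,G_d$ on $[n]$, and a \emph{random input} is drawn from $\Gnhalf^{\otimes d}$. For a graph $G$, let $W_G(x,y):=1$ if $x=y$ or $xy$ is an edge, and $W_G(x,y):=-1$ otherwise. Set
\[
V:=[n]^d,\qquad N:=n^d,\qquad w(a,v):=\prod_{i=1}^d W_{G_i}(a^i,v^i)\quad\text{for } a,v\in V .
\]
We say that $a$ and $v$ \emph{collide} if $a^i=v^i$ for some $i$. They are \emph{compatible} if they do not collide and $w(a,v)=1$. A \emph{solution of size $k$} is a sequence of $k$ pairwise compatible elements of $V$. For $d=1$ this is an ordered clique. For $d=2$ it is an ordered common induced subgraph together with an isomorphism. Let $Z_k$ be the number of solutions of size $k$, and let
\[
\mu_k:=N^k2^{-\binom k2}.
\]
In both cases the optimum is about $2\log N$ and the half-optimal size is $\log N=d\log n$.

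For a solution $x$, let $U(x)$ be the set of elements compatible with every entry of $x$. The algorithm \greedy{} starts from the empty solution and repeatedly appends a uniform element of $U(x)$. It stops at size $k$, and fails if it runs out of candidates earlier.

\begin{definition}[Counters and samplers]\label{def:algs}
Fix $k=k(n)$. A \emph{counter} is a randomized algorithm that, on every input and for every $\eta\in(0,1)$, outputs a number in $(1\pm\eta)Z_k$ with probability at least $3/4$. A \emph{sampler} is a randomized algorithm whose output, on every input with $Z_k>0$, is within total variation distance $\eta$ of a uniform solution of size $k$. Either is \emph{efficient} if its expected running time on a random input is polynomial in $n$ and $1/\eta$.
\end{definition}

For counting, some requirement on atypical inputs is unavoidable. Indeed, $Z_k$ is concentrated, so an algorithm that just prints $\mu_k$ is accurate with high probability.

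\begin{theorem}[Algorithms, formal]\label{thm:alg}
Let $d\in\{1,2\}$, let $0<\alpha<d$, and let $k=\lceil\alpha\log n\rceil$. There are an efficient counter and an efficient sampler for solutions of size $k$. Moreover, with high probability over a random input, the output of \greedy{} is within total variation distance $o(1)$ of a uniform solution.
\end{theorem}

The difficulty is to verify, in polynomial time, that \greedy{} is not missing most of the solutions of the given input. Our certificate is the norm of the matrix $M(G)$, whose rows and columns are ordered pairs of distinct vertices, with entries
\[
M(G)\big((x,x'),(y,y')\big):=W_G(x,y)\,W_G(x,y')\,W_G(x',y)\,W_G(x',y').
\]
A random graph has $\|M(G)\|\le n^{1+o(1)}$. The following deterministic statement is our main technical result.

\begin{theorem}[Counting lemma]\label{thm:counting}
Let $d\in\{1,2\}$, $\eps\in(0,1)$, and $\delta:=\eps/100$, and let $n$ be sufficiently large. Suppose that $\|M(G_i)\|\le n^{1+\delta}$ for every $i\in[d]$. Then
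\begin{align}
Z_k&=(1\pm n^{-\delta/2})\,\mu_k &&\text{for } k\le(1-\eps)\log N, \label{eq:count}\\
Z_k&\le(1+n^{-\delta/2})\max\big\{\mu_k,\;N^{(1+\eps)k/2}\big\} &&\text{for } k\le 2\log N. \label{eq:count-upper}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:uniform}
With the same parameters, suppose that $\|M(G)\|\le n^{1+\delta}$ and $k\le2(1-\eps)\log n$. Then the labeled graph that $G$ induces on $k$ random distinct vertices is within total variation distance $n^{-\delta/4}$ of $\mathbb G(k,1/2)$.
\end{corollary}

The constant $2$ cannot be raised for any graph, because beyond it there are far fewer $k$-tuples than graphs on $k$ vertices. Also, the usual eigenvalue condition cannot replace ours. Let $n=2^L$ with $L$ even, and join two vectors of $\mathbb F_2^L$ when they are orthogonal under a nondegenerate alternating form. Then $\|W_G\|=\sqrt n$, the least possible value. For $L/2<k\le L$, choose $L/2$ independent orthogonal vectors and take the other vertices from their span. This gives $\mu_k2^{(k-L/2)^2/2-O(L)}$ ordered cliques.

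\subsection{The limits of efficient algorithms}

Let $\mathbb G(n,1/2,K)$ be $\Gnhalf$ with a clique added on a uniformly random set of $K$ vertices.

\begin{conjecture}[Planted clique, see~\cite{Jer92,Kuc95,AKS98}]\label{conj:pc}
For every constant $0<c<1/2$, no randomized polynomial-time algorithm distinguishes $\Gnhalf$ from $\mathbb G(n,1/2,\lceil n^c\rceil)$ with both error probabilities tending to $0$.
\end{conjecture}

\begin{theorem}[Impossibility, formal]\label{thm:hard}
Assume Conjecture~\ref{conj:pc}. Let $d\in\{1,2\}$, let $d<\alpha\le 2d$, and let $k=\lceil\alpha\log n\rceil$. There is no efficient counter and no efficient sampler for solutions of size $k$. This remains true if the sampler has error $1/2$, if the counter may err by a factor $n^{c\log n}$ for a small enough $c=c(\alpha)>0$, and if both may be incorrect on a $2^{-n}$ fraction of inputs.
\end{theorem}

The same threshold governs a search problem in which only success with high probability is required. In the \emph{$(k,j)$-completion problem}, an algorithm receives a random input and the first $j$ entries of a uniformly random solution of size $k$. It must output any solution of size $k$ that begins with these entries. Every sampler that generates a solution one entry at a time, from estimates of the conditional marginals, solves this problem.

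\begin{theorem}[Completion]\label{thm:completion}
Let $d=2$ and $k=\lceil\alpha\log n\rceil$.
\begin{enumerate}
\item If $\alpha<2$, then for every $j\le k$, running \greedy{} from the given entries solves $(k,j)$-completion with high probability.
\item If $2<\alpha<4$ and Conjecture~\ref{conj:pc} holds, then for some $j=j(n)<2\log n$, no polynomial-time algorithm solves $(k,j)$-completion with probability bounded away from $0$.
\end{enumerate}
\end{theorem}

Finally, we relate the two unrestricted search problems.

\begin{theorem}[Reduction to Karp's problem]\label{thm:karp}
Suppose that a polynomial-time algorithm finds an independent set of size $(1+\eps)\log n$ in $\Gnhalf$ with high probability. Then for every $\eps'<\eps$, a polynomial-time algorithm finds a common induced subgraph of size $(2+\eps')\log n$ in $\Gnhalf^{\otimes2}$ with high probability.
\end{theorem}

\subsection{Related work}

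\paragraph{Restricted algorithms.}
For independent sets in random graphs, the overlap gap property~\cite{GS17} yields half-optimal thresholds for local~\cite{RV17}, low-degree~\cite{Wei21}, and online~\cite{GKW25} algorithms. The online argument was carried over to common induced subgraphs in~\cite{GRS26}, which is the starting point of this paper. Lower bounds for stable samplers in other models appear in~\cite{EMS22,EG25}. The overlap gap property alone does not imply hardness~\cite{LS24}, which is one reason to look for reductions. See~\cite{LPPV26} for recent work on Karp's problem and on sampling cliques.

\paragraph{Counting and certification.}
Dixit and F\"urer~\cite{DF14} gave an approximation scheme for the number of cliques of size up to about $\log n$ that works for almost every graph. Estimators based on a random greedy choice, such as ours, were used earlier by Rasmussen~\cite{Ras94}. Combining a spectral test with exhaustive search to obtain expected polynomial time is the approach of Krivelevich and Vu~\cite{KV02}. The closest work is that of Hsieh, Mohanty, and Xu~\cite{HMX21}, who certify upper bounds on solution counts in random constraint satisfaction problems and sparse random graphs. They observe that the subsets of one large independent set obstruct such certificates, and the proof of Theorem~\ref{thm:hard} uses the same observation. Their bounds concern parameters at which solutions typically do not exist. We certify the true count up to a factor $1+o(1)$, in the whole range that this obstruction leaves open.

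\paragraph{Pseudorandom graphs.}
The classical counting argument for jumbled graphs~\cite{Tho87} reaches subgraphs of size about $\frac12\log n$, and the example above shows that eigenvalues give no more. Bounding the number of greedy paths by tracking exceptional vertices is a familiar device; see Alon and R\"odl~\cite{AR05}. The matrix $M(G)$ is one of the graph matrices used in sum-of-squares lower bounds for planted clique, and its norm for random $G$ is known~\cite{MPW15,AMP16}. Our new ingredient is a contraction lemma, which shows that a bound of this kind improves at the optimal rate along the greedy process.

\paragraph{Planting.}
The proof of Theorem~\ref{thm:completion} replaces a random solution by a planted one, following Juels and Peinado~\cite{JP00} and Achlioptas and Coja-Oghlan~\cite{ACO08}.

\subsection{Open problems}

\paragraph{Finding one solution.} Does Conjecture~\ref{conj:pc} imply that finding any solution beyond half of the optimum is hard? Our reduction does not show this, since a search algorithm is free to ignore the planted solutions. The converse of Theorem~\ref{thm:karp} is also open.

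\paragraph{Other models.} The proof of Theorem~\ref{thm:counting} uses that compatibility is described by a single balanced sign. It would be interesting to treat other edge densities, and three or more graphs.

\subsection{Notation}

We write $s_1(X)\ge s_2(X)\ge\cdots$ for the singular values of a matrix $X$, and $\|X\|$, $\|X\|_\fro$, and $\|X\|_p=(\sum_i s_i(X)^p)^{1/p}$ for its operator, Frobenius, and Schatten norms. We use the standard inequalities
\begin{equation}\label{eq:weyl}
s_{i+j-1}(X+Y)\le s_i(X)+s_j(Y),\quad s_{i+j-1}(XY)\le s_i(X)s_j(Y),\quad s_i(X)\le\frac{\|X\|_\fro}{\sqrt i}.
\end{equation}
A set of rows is identified with the coordinate projection onto it. We write $(n)_k:=n(n-1)\cdots(n-k+1)$. Constants used by algorithms are rational, and $n$ is always sufficiently large.

\subsection{Outline}

Section~\ref{sec:ideas} explains the proofs informally. Section~\ref{sec:greedy} proves Theorems~\ref{thm:alg} and~\ref{thm:counting} from the contraction lemma, which is proved in Section~\ref{sec:contraction}. Section~\ref{sec:hard} proves Theorems~\ref{thm:hard},~\ref{thm:completion}, and~\ref{thm:karp}.

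\section{Proof ideas}\label{sec:ideas}

\subsection{Greedy algorithm}

A spectral bound shows that, for all but about $\sqrt N$ elements $v$, appending $v$ halves the candidate set $U$. This says nothing once $|U|<\sqrt N$, which happens after $\frac12\log N$ steps. To go further, the spectral bound must shrink along with $U$. It is not enough that it shrinks on most greedy paths, since a quasipolynomially small fraction of the paths could carry most of the solutions.

Let $\lambda^2$ bound the norm of $M$ restricted to $U$, so that $\lambda\approx\sqrt N$ at the start. Restricting to the neighbors of $v$ fails to reduce the norm only if multiplication by the signs $w(\cdot,v)$ maps a noticeable part of the top singular space back into itself. If this happens for all $v$ in a large set $S$, then many pairs $a,a'$ have neighborhoods that are correlated on $S$. The norm of the same matrix $M$ limits the number of such pairs. This is why we use $M$: it controls its own contraction, which the adjacency matrix does not.

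We obtain three rates. For about $\lambda$ choices of $v$, the bound $\lambda$ may stay the same. For about $(\lambda^2|U|)^{1/3}$ further choices, it shrinks by a factor $2^{1/4}$. For all other choices it shrinks by $2^{1/2}$, as it would in a random graph. These rates suffice to prove by induction that the number of ways to add $m$ more entries is at most roughly $\max\{|U|^m2^{-\binom m2},\lambda^m\}$.

\subsection{The limits of efficient algorithms}

Plant a clique of size just below $\sqrt n$ in each of the $d$ graphs. The cliques contain almost $N^{k/2}$ solutions, and
\[
N^{k/2}>\mu_k\quad\Longleftrightarrow\quad k>\log N+1 .
\]
So beyond half of the optimum, an undetectable modification of the input accounts for almost all solutions. A counter or a sampler would have to notice it.

\section{Analysis of the greedy algorithm}\label{sec:greedy}

Throughout this section and the next, fix $\eps\in(0,1)$ and set
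\[
\delta:=\eps/100,\qquad \Delta:=N^\delta,\qquad p:=\lceil 24/\delta\rceil,\qquad b:=\big\lceil\sqrt{\log N}\,\big\rceil .
\]
Note that $2^{O(b)}=N^{o(1)}$ is smaller than every fixed positive power of $\Delta$.

\subsection{The potential}

Let $M$ be the $V^2\times V^2$ matrix with entries $M((a_1,a_2),(v_1,v_2)):=\prod_{s,t\in\{1,2\}}w(a_s,v_t)$. We track its submatrices in which some coordinates are prescribed, and we give more weight to those with more prescribed coordinates.

\begin{definition}[Faces and the potential]
A \emph{cell} is a subset of $[n]^2$ of one of three kinds:
\begin{itemize}
\item level $0$: all pairs with distinct entries;
\item level $1$: all pairs with distinct entries in which the first entry, or the second, has a prescribed value;
\item level $2$: a single pair, whose entries may be equal.
\end{itemize}
A \emph{face} is a set $F=\{(a_1,a_2)\in V^2:(a_1^i,a_2^i)\in C_i\text{ for all }i\in[d]\}$, where the $C_i$ are cells. Its level $\ell(F)\le4$ is the sum of their levels. A coordinate $a_s^i$ is \emph{free} in $F$ if $C_i$ does not prescribe it. For $U\subseteq V$, let $M_{F,F'}[U]$ be the submatrix of $M$ with rows $F\cap U^2$ and columns $F'\cap U^2$, and let
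\[
\Psi(U):=\Big(\sum_{F,F'}\big(\Delta^{\ell(F)+\ell(F')}\,\|M_{F,F'}[U]\|_p\big)^p\Big)^{1/p}.
\]
\end{definition}

The potential $\Psi$ is monotone in $U$ and bounds every $\|M_{F,F'}[U]\|$. There are $(n+1)^{4d}\le N^5$ pairs of faces. Each $M_{F,F'}[V]$ is a tensor product of $d$ matrices, and the $i$th factor is either a submatrix of $M(G_i)$ or a single row or column of at most $n^2$ signs. So under the hypothesis of Theorem~\ref{thm:counting},
\begin{equation}\label{eq:initial}
\Psi(V)\le (N^5N^2)^{1/p}\cdot\Delta^8\cdot N\Delta\le\Delta^{10}N .
\end{equation}

\begin{lemma}[Mixing]\label{lem:mixing}
Suppose that $|U|\le u$ and $\Psi(U)\le\sigma$.
\begin{enumerate}
\item Let $F$ be a face, let $\emptyset\ne S\subseteq U$, and let $c:S\to\{\pm1\}$. At most $16\Delta^4\sigma^2/|S|^2$ pairs $(a,a')\in F\cap U^2$ satisfy $|\sum_{v\in S}c(v)w(a,v)w(a',v)|>|S|/\Delta$.
\item At most $16\Delta^4\sigma/u$ elements $v\in U$ satisfy $|\sum_{a\in U}w(a,v)|>u/\Delta$.
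\end{enumerate}
\end{lemma}

\begin{proof}
Partition the pairs $(v,v')\in S^2$ according to the set $I\subseteq[d]$ of coordinates on which they agree, and the common value $z$ on $I$. Each part lies in a face. It also lies in $S_z^2$, where $S_z$ is the set of elements of $S$ that equal $z$ on $I$. Since $\sum_z|S_z|=|S|$, the vector $c\otimes c$ is a sum of vectors, each supported on one face, whose Euclidean norms add up to at most $4|S|$.

The square of the sum in part 1 is the $(a,a')$ entry of $M(c\otimes c)$. So the fourth powers of these sums, over $F\cap U^2$, add up to at most $(4\sigma|S|)^2$. This proves part 1.

Let $S$ be the set in part 2, and put $f(v,v'):=\sum_{a\in U}w(a,v)w(a,v')$. Applying the decomposition to both $S$ and $U$ gives
\[
\sum_{v,v'\in S}f(v,v')^2=\mathbf 1_{S^2}^\top M\mathbf 1_{U^2}\le16\sigma|S|u .
\]
Let $c(v)$ be the sign of $\sum_{a\in U} w(a,v)$. Two applications of Cauchy--Schwarz give
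\[
\Big(\frac{u|S|}{\Delta}\Big)^2\le\Big(\sum_{a\in U}\sum_{v\in S}c(v)w(a,v)\Big)^2\le u\sum_{v,v'\in S}|f(v,v')|\le u|S|\sqrt{16\sigma|S|u},
\]
which rearranges to part 2.
\end{proof}

The next lemma is the core of the analysis. We defer its proof to Section~\ref{sec:contraction}.

\begin{lemma}[Contraction]\label{lem:contraction}
Suppose that $|U|\le u$ and $\Psi(U)\le\sigma$. To every $t\in[b]$ and $v_1,\dots,v_{t-1}\in U$ one can assign sets $E_0(t),E_1(t)\subseteq U$ with
\[
|E_0(t)|\le\Delta^{13}\sigma^{1/2},\qquad |E_1(t)|\le\Delta^{13}(\sigma u)^{1/3},
\]
so that the following holds for all $v_1,\dots,v_b\in U$. Let $b_0$ count the $t$ with $v_t\notin E_0(t)$, and let $b_1$ count the $t$ with $v_t\notin E_0(t)\cup E_1(t)$. Then $U':=\{a\in U:w(a,v_t)=1\text{ for all }t\in[b]\}$ satisfies
\[
\Psi(U')\le Q\,2^{-(b_0+b_1)/2}\sigma,\qquad\text{where } Q:=2\log^7N .
\]
\end{lemma}

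\subsection{Counting solutions}

Assume the hypothesis of Theorem~\ref{thm:counting}, let $1\le k\le2\log N$, and put $\theta:=(1+1/\Delta)/2$. We define numbers $u(x)$ and $\lambda(x)$ for all solutions $x$ of size at most $k$, starting from $u=N$ and $\lambda=\sqrt N$ at the empty solution. If $x$ has size $j$, let $x^\circ$ be its prefix of size $b\lfloor j/b\rfloor$. We maintain the invariants
\begin{equation}\label{eq:invariant}
|U(x)|\le u(x),\qquad \Psi(U(x^\circ))\le\sigma(x^\circ):=\Delta^{10}Q^{\lfloor j/b\rfloor}\lambda(x^\circ)^2 ,
\end{equation}
which hold initially by~\eqref{eq:initial}.

Given $x$, write $u=u(x)$ and $\lambda=\lambda(x)$. Apply Lemma~\ref{lem:contraction} to $U(x^\circ)$, $u(x^\circ)$, $\sigma(x^\circ)$, and the entries of $x$ after $x^\circ$, obtaining sets $E_0$ and $E_1$. Give each $v\in U(x)$ the first type in the following table whose condition it meets. The table also defines the numbers for the extended solution $xv$.
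\[
\begin{array}{c|l|c|c|c}
\text{type}&\text{condition}&u(xv)&\lambda(xv)&\text{number of such }v\text{ is at most}\\\hline
0&|\sum_{a\in U(x)}w(a,v)|>u/\Delta&u&\lambda&\Delta^{20}\lambda^2/u\\
1&v\in E_0&\theta u&\lambda&\Delta^{20}\lambda\\
2&v\in E_1&\theta u&2^{-1/4}\lambda&\Delta^{20}(\lambda^2u)^{1/3}\\
3&\text{none}&\theta u&2^{-1/2}\lambda&u
\end{array}
\]
The first invariant is preserved by the definition of type $0$. Over a block of $b$ steps, $\lambda^2$ is multiplied by at least $2^{-(b_0+b_1)/2}$, so Lemma~\ref{lem:contraction} preserves the second. For the last column, note that $Q^{k/b}2^b=N^{o(1)}$. Hence $\Psi(U(x))\le\sigma(x^\circ)\le\Delta^{11}\lambda^2$ and $u(x^\circ)\le2^bu$, and the bounds follow from Lemmas~\ref{lem:mixing} and~\ref{lem:contraction}.

For a solution $x$ of size $k$, let $c(x)$ be the number of steps of type $0$ among its first $k-1$ steps. Put
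\[
X:=N^k\theta^{\binom k2}=(1+O(k^2/\Delta))\mu_k .
\]

\begin{lemma}\label{lem:weighted}
Summing over solutions of size $k$, we have
\[
\sum_x\Delta^{c(x)}\le(1+1/\Delta)^k\max\big\{X,\,(\Delta^{44}\sqrt N)^k\big\}.
\]
\end{lemma}

\begin{proof}
For a solution $x$ of size $k-m$, where $m\ge1$, set
\[
\xi:=u\,\theta^{(m-1)/2},\qquad\zeta:=\Delta^{44}\lambda,\qquad\Phi(x):=\max\{\xi,\zeta\}^m .
\]
If $m=1$, then $x$ has at most $u\le\Phi(x)$ extensions. By induction, it therefore suffices to show for $m\ge2$ that
\begin{equation}\label{eq:super}
\sum_{v\text{ of type }1,2,3}\Phi(xv)+\Delta\sum_{v\text{ of type }0}\Phi(xv)\le(1+1/\Delta)\Phi(x).
\end{equation}
Since $2^{-(m-1)/2}\le\theta^{(m-1)/2}=\xi/u$, the table gives
\[
\Phi(xv)\le
\begin{cases}
u\xi^{m-2}+\zeta^{m-1}&\text{for type }0,\\
\xi^m/u+\zeta^{m-1}&\text{for type }1,\\
\xi^m/u+\zeta^{m-1}\sqrt{\xi/u}&\text{for type }2,\\
\max\{\xi^m,\xi\zeta^{m-1}\}/u&\text{for type }3.
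\end{cases}
\]
The terms of type $3$ and the terms $\xi^m/u$ add up to at most $\Phi(x)$, because $|U(x)|\le u$. Every type has at most $u$ elements. Taking weighted geometric means with the bounds in the table, there are at most $\Delta^{20}\lambda$ elements of type $0$ and at most $\Delta^{20}\sqrt{\lambda u}$ of type $2$. So the remaining terms in~\eqref{eq:super} add up to at most
\[
\Delta^{21}\lambda^2\xi^{m-2}+2\Delta^{21}\lambda\zeta^{m-1}+\Delta^{20}\sqrt{\lambda\xi}\,\zeta^{m-1}
\le\big(\Delta^{-67}+2\Delta^{-23}+\Delta^{-2}\big)\Phi(x)\le\Phi(x)/\Delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting} and Corollary~\ref{cor:uniform}]
Lemma~\ref{lem:weighted} gives~\eqref{eq:count-upper}, since $\Delta^{44}\le N^{\eps/2}$. Now let $k\le(1-\eps)\log N$. Then $\mu_k\ge N^{(1+\eps)k/2}$, so $Z_k\le(1+O(k^2/\Delta))\mu_k$. It remains to prove the lower bound.

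Let $d=1$, and consider a solution $x$ of size $j<k$ all of whose steps have type $3$. It has $u=N\theta^j\ge N^\eps$ and $\lambda^2\le u$. So at most $3\Delta^{20}u^{2/3}\le u/\Delta$ elements of $U(x)$ have another type. A step of type $3$ gives $|U(xv)|\ge(|U(x)|-u/\Delta)/2-1$. By induction $|U(x)|\ge(1-O(j/\Delta))u$, and multiplying over $j$ gives $Z_k\ge(1-O(k^2/\Delta))\mu_k$.

Let $d=2$. Let $P_i$ be the law of the labeled graph that $G_i$ induces on $k$ random distinct vertices, and let $q:=2^{-\binom k2}$. For $i,j\in\{1,2\}$, the input $(G_i,G_j)$ has
\[
Z_k=(n)_k^2\sum_HP_i(H)P_j(H)=(n)_k^2\,q\,\Big(1+\frac1q\sum_H(P_i(H)-q)(P_j(H)-q)\Big).
\]
The upper bound already proved applies to the input $(G_i,G_i)$. It gives
\[
\frac1q\sum_H(P_i(H)-q)^2=O(k^2/\Delta).
\]
By Cauchy--Schwarz, this implies both the corollary and~\eqref{eq:count} for $(G_1,G_2)$.
\end{proof}

\subsection{The sampler and the counter}

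Bounds of the following kind are standard~\cite{AMP16}. We give the short proof.

\begin{lemma}\label{lem:random}
If $G\sim\Gnhalf$, then $\Pr\big(\|M(G)\|>\lfloor n^{1+\delta}\rfloor\big)\le\exp(-\Omega(n^{\delta/2}))$.
\end{lemma}

\begin{proof}
Expand $\tr M(G)^{2q}$ over cyclic sequences of pairs $A_1,\dots,A_{2q}$. Each term is a monomial in the edge signs, and it has mean zero unless it is identically $1$. We claim that in the latter case it involves at most $2q+2$ vertices. This is clear if $q=1$ or if every vertex lies in two of the pairs. Otherwise some vertex lies only in $A_i$. Its edges must cancel, so $A_{i-1}=A_{i+1}$ as sets. Deleting $A_i$ and $A_{i+1}$ keeps the monomial and removes at most two vertices, and the claim follows by induction.

Hence $\E\tr M(G)^{2q}\le n^{2q+2}(4q)^{4q}$, and $\Pr(\|M(G)\|>t)\le n^2(16q^2n/t)^{2q}$. Take $q=\lfloor n^{\delta/2}/8\rfloor$.
\end{proof}

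\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $\eps$ with $k\le(1-\eps)\log N$. The algorithms first test whether $\|M(G_i)\|\le\lfloor n^{1+\delta}\rfloor$ for all $i$. This amounts to checking that integer matrices are positive semidefinite, which takes polynomial time. If the test fails, they list all solutions in time $\exp(O(\log^2n))$. By Lemma~\ref{lem:random}, this listing adds $o(1)$ to the expected running time.

Suppose that the test succeeds. \greedy{} outputs a solution $x$ with probability $1/\omega(x)$, where
\[
\omega(x):=\prod_{j=0}^{k-1}|U(x_1,\dots,x_j)|\le X2^{kc(x)}\le XN^{c(x)}
\]
by~\eqref{eq:invariant}. By Lemma~\ref{lem:weighted} and~\eqref{eq:count}, we have $Z_k=(1+o(1))X$, and all but $O(X/\Delta)$ solutions have $c(x)=0$. Each of these is output with probability at least $1/X$. This proves the last assertion of the theorem.

For accuracy $\eta$, let $\Lambda:=\lceil(8/\eta)^{1/\delta}\rceil$. If $\omega(x)>2\Lambda\mu_k$, then $N^{c(x)}>\Lambda$ and so $\Delta^{c(x)}>\Lambda^\delta$. By Lemma~\ref{lem:weighted}, at most $2\mu_k\Lambda^{-\delta}\le\eta Z_k/2$ solutions have this property. A \emph{trial} runs \greedy{}, rejects failures and these solutions, and accepts any other output $x$ with probability $\omega(x)/(2\Lambda\mu_k)$.

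A trial returns each remaining solution with probability exactly $1/(2\Lambda\mu_k)$, and it accepts with probability at least $1/(8\Lambda)$. The sampler returns the first accepted solution in $O(\Lambda\log(2/\eta))$ trials. The counter returns $2\Lambda\mu_k$ times the fraction of accepted trials among $O(\Lambda/\eta^2)$, which is accurate by Chebyshev's inequality.
\end{proof}

\section{Proof of the contraction lemma}\label{sec:contraction}

Fix $U$, $u$, and $\sigma$ as in Lemma~\ref{lem:contraction}. We first reduce to a single matrix $B=M_{F,F'}[U]$. Write $\ell:=\ell(F)+\ell(F')\le8$, and call $B$ \emph{significant} if $\|B\|_p\ge\sigma\Delta^{-\ell-1/4}$.

\begin{lemma}\label{lem:single}
Let $B$ be significant. To every $t\in[b]$ and $v_1,\dots,v_{t-1}\in U$ one can assign sets $E_0^B(t),E_1^B(t)\subseteq U$, of sizes at most $\Delta^{12}\sigma^{1/2}$ and $\Delta^{12}(\sigma u)^{1/3}$, so that the following holds. Let $J_1\subseteq J_0\subseteq[b]$, and suppose that $v_t\notin E_i^B(t)$ for all $i\in\{0,1\}$ and $t\in J_i$. Then $B':=M_{F,F'}[U']$ satisfies
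\[
\|B'\|_p\le(\log^7N)\,2^{-(|J_0|+|J_1|)/2}\,\|B\|_p .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Give each pair of faces the weight $(\Delta^\ell\|B\|_p/\sigma)^p$. The weights add up to at most $1$. Those of insignificant matrices add up to at most $N^5\Delta^{-p/4}\le1/\Delta$.

Put $v$ in $E_i(t)$ if the significant $B$ with $v\in E_i^B(t)$ have total weight more than $1/\Delta$. Markov's inequality gives the required sizes. Let $J_0$ and $J_1$ be the sets of times counted by $b_0$ and $b_1$. Lemma~\ref{lem:single} applies to all significant matrices apart from a family of weight at most $2b/\Delta$. For all other matrices we use $\|B'\|_p\le\|B\|_p$. Thus
\[
\big(\Psi(U')/\sigma\big)^p\le\big((\log^7N)\,2^{-(b_0+b_1)/2}\big)^p+(2b+1)/\Delta .
\]
The second term is smaller than the first, because $2^{bp}=N^{o(1)}$.
\end{proof}

\subsection{Splitting a matrix}

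Let $X$ be a matrix whose rows are indexed by a subset of $[n]^4$. For $J\subseteq\{1,2,3,4\}$, group the rows by their coordinates in $J$, and let $|X|_J$ be the largest operator norm of a group. Enlarging $J$ can only decrease $|X|_J$. The next lemma is an operator-norm counterpart of the subadditivity of entropy.

\begin{lemma}[Splitting]\label{lem:split}
Let $\beta_1,\beta_2>0$ and $0<\gamma\le1$. Suppose that $\|X\|\le1$ and that every row of $X$ has norm at most $\gamma^2\beta_1\beta_2$. Then $X$ is a sum of at most four matrices $Y$, each with the following properties.
\begin{enumerate}
\item $\|Y\|\le1$, and no row of $Y$ is longer than the corresponding row of $X$.
\item $|Y|_{c}\le|X|_{c}+3\gamma$ for each single coordinate $c$.
\item $|Y|_{12}\le\beta_1$ or $|Y|_{34}\le\beta_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry assume that $\beta_2\le\beta_1$. If $\beta_1\ge1$ we take $Y=X$, so assume that $\beta_1<1$.

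We \emph{cut $X$ at $(J,t)$} as follows. For each group $X_z$ of rows with $J$-coordinates $z$, let $H_z$ project onto the left singular vectors of $X_z$ with singular value more than $t$. Let $H:=\bigoplus_zH_z$. The \emph{top part} is $HX$ and the \emph{remainder} is $X-HX$.

Both parts satisfy property 1, since $H_zX_z$ is also obtained from $X_z$ by a projection on the right. Neither part has a larger value of $|\cdot|_c$ than $X$ when $c\in J$. The remainder has $|\cdot|_J\le t$. Finally, $H_z=X_zK_z$ with $\|K_z\|\le1/t$. Restricting $H$ to the rows with given $J'$-coordinates therefore gives a block diagonal matrix whose blocks have norm at most $|X|_{J\cup J'}/t$. Since $\|X\|\le1$,
\begin{equation}\label{eq:cut}
|HX|_{J'}\le|X|_{J\cup J'}/t\qquad\text{for every }J'.
\end{equation}

We make three cuts.
\begin{itemize}
\item Cut $X$ at $(123,\gamma\beta_1)$, with top part $Y_1$ and remainder $X'$. By~\eqref{eq:cut}, $|Y_1|_4\le\gamma\beta_2$.
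\item Cut $X'$ at $(124,\gamma\beta_1)$, with top part $Y_2$ and remainder $X''$. Then $|Y_2|_3\le\gamma\beta_2$ and $|X''|_{124}\le\gamma\beta_1$. Also $|X''|_{123}\le|X'|_{123}+|Y_2|_3\le2\gamma\beta_1$.
\item Cut $X''$ at $(12,\beta_1)$, with top part $Y_3$ and remainder $Y_4$. By~\eqref{eq:cut}, $|Y_3|_3,|Y_3|_4\le2\gamma$ and $|Y_3|_{34}\le\beta_2$. Also $|Y_4|_{12}\le\beta_1$.
\end{itemize}
Property 3 holds for all four parts. Property 2 is automatic for $c\in\{1,2\}$. For $c\in\{3,4\}$, exactly two cuts have $c\notin J$, and their top parts have $|\cdot|_c$ at most $\gamma$ and $2\gamma$. So property 2 follows from the triangle inequality.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:single}}

We bound the singular values of $B'$ one scale at a time. Let $r\le N^2$ be a power of two, and set
\[
\tau:=\|B\|_p\,r^{-1/p},\qquad\rho:=2^{bp}r .
\]
Then $\rho/r=N^{o(1)}$. Since $B$ is significant and $N^{2/p}\le\Delta^{1/4}$,
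\begin{equation}\label{eq:tau}
\tau\ge\sigma\Delta^{-\ell-1/2}\ge\sigma\Delta^{-9}.
\end{equation}

\paragraph{The singular vectors at this scale.}
We have $s_i(B)\le\|B\|_p\,i^{-1/p}$ for all $i$. So the singular value decomposition gives
\begin{equation}\label{eq:svd}
B=B_{\mathrm{top}}+T\Sigma T'^\top+B_{\mathrm{tail}},\qquad \operatorname{rank}B_{\mathrm{top}}\le r-1,\qquad\|B_{\mathrm{tail}}\|\le2^{-b}\tau .
\end{equation}
Here $T$ and $T'$ have at most $\rho$ orthonormal columns, $\Sigma$ is diagonal with entries in $(2^{-b}\tau,\tau]$, and $T=BT'\Sigma^{-1}$. We describe the next constructions for $T$. They are carried out in the same way for $T'$, with primed notation.

The rows of $T$ are pairs $A=(a_1,a_2)\in F\cap U^2$, and we call $a_s$ the \emph{slot} $s$ of $A$. We number the coordinates so that slot $1$ is $\{1,2\}$ and slot $2$ is $\{3,4\}$, padding each slot with a constant when $d=1$. Prescribing a free coordinate $c$ turns $F$ into a face whose level is larger by one, or into the empty set. Hence $|B|_c\le\sigma\Delta^{-\ell-1}$, and~\eqref{eq:tau} gives
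\begin{equation}\label{eq:free}
|T|_c\le2^b|B|_c/\tau\le2^b\Delta^{-1/2}\qquad\text{for every free coordinate }c .
\end{equation}

\paragraph{Classes and pieces.}
Call the squared norm of a row of $T$ its \emph{mass}. The total mass is at most $\rho$. The rows of mass below $N^{-3}$ form one class. For every other row $(a_1,a_2)$, consider three numbers: its mass, the mass of all rows whose first slot is $a_1$, and the mass of all rows whose second slot is $a_2$. Round these up to powers of two $h,m_1,m_2$, and put rows with the same triple in one class. There are $O(\log^3N)$ classes.

A class $R$ is \emph{light} if its mass is at most $\rho/\Delta$, and \emph{heavy} otherwise. The first class is light. For a heavy class, put
\[
\kappa:=h^2/\rho .
\]
It has at most $2\rho/h$ rows, and its slot $s$ takes at most $2\rho/m_s$ values. Therefore $\rho/\Delta<h|R|\le4h\rho^2/(m_1m_2)$, that is, $m_1m_2\le4\Delta h\rho$.

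Apply Lemma~\ref{lem:split} to $RT$ with $\gamma=\Delta^{-1/2}$ and $\beta_s^2=\Delta^2h\sqrt\rho/m_s$. This is allowed, because $\beta_1^2\beta_2^2\ge\Delta^3h/4\ge h/\gamma^4$. We call the resulting matrices $Y$ the \emph{pieces} of $R$. Each piece has a \emph{good slot} $s$, namely one for which property 3 holds.

For a piece $Y$, define $\nu(A,A'):=(YY^\top)(A,A')^2$. Restrict $A$ and $A'$ to sets of rows that carry submatrices $Y_1$ and $Y_2$. The total $\nu$-measure of these pairs is $\|Y_1Y_2^\top\|_\fro^2\le\|Y_1\|^2\|Y_2\|_\fro^2$. With Lemma~\ref{lem:split} and~\eqref{eq:free}, this gives three facts.
\begin{enumerate}
\item[(a)] The total measure is at most $\rho$, and each pair $(A,A')$ has measure at most $h^2=\rho\kappa$.
\item[(b)] The pairs that agree in a given free coordinate $c$ have measure at most $|Y|_c^2\,\rho\le(2^b+3)^2\rho/\Delta$.
\item[(c)] For the good slot $s$, the pairs with a given value of $(a_s,a_s')$ have measure at most $\beta_s^2m_s=\Delta^2\rho\sqrt\kappa$.
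\end{enumerate}

\paragraph{The exceptional sets.}
For $I_1,I_2\subseteq[b]$, let $D_{I_1,I_2}$ be the diagonal matrix whose entry at $(a_1,a_2)$ is
\[
\prod_{t\in I_1}w(a_1,v_t)\prod_{t\in I_2}w(a_2,v_t).
\]
A \emph{test at time $t$} consists of a piece $Y$ and sets $I_1,I_2$ with $\max(I_1\cup I_2)=t$. It is \emph{simple} if $t$ belongs to $I_s$ only for the good slot $s$ of $Y$. Given $v_1,\dots,v_{t-1}$, its \emph{failure set} is the set of $v_t\in U$ for which
\[
\|Y^\top D_{I_1,I_2}Y\|_\fro^2>\rho\Delta^{-1/2}.
\]

\begin{claim}\label{clm:failure}
Every failure set $S$ satisfies $|S|^2\le\Delta^7\sigma^2u^2\kappa$. For a simple test, it also satisfies $|S|^2\le\Delta^7\sigma^2\sqrt\kappa$.
\end{claim}

\begin{proof}
Assume that $S\neq\emptyset$. For diagonal $D$ we have $\|Y^\top DY\|_\fro^2=\sum_{A,A'}\nu(A,A')D(A)D(A')$. Averaging over $v_t\in S$ and taking absolute values gives
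\[
\rho\Delta^{-1/2}<\sum_{A,A'}\nu(A,A')\varphi(A,A'),\qquad\varphi(A,A'):=\Big|\frac1{|S|}\sum_{v\in S}\ \prod_{s:\,t\in I_s}w(a_s,v)w(a_s',v)\Big|\le1 .
\]
Fix a slot $s$ with $t\in I_s$. Call $(A,A')$ \emph{correlated} if $\varphi(A,A')>1/\Delta$ and the slots $a_s,a_s'$ differ in every free coordinate. By (a) and (b), the other pairs contribute at most $\rho N^{o(1)}/\Delta$ to the sum. So the correlated pairs have measure at least $\rho\Delta^{-1/2}/2$.

For correlated pairs, $a_s$ and $a_s'$ differ in the free coordinates and take the prescribed values in the others. So $(a_s,a_s')$ lies in one fixed face. Fix the other slot of both $A$ and $A'$. By Lemma~\ref{lem:mixing}, at most $K:=16\Delta^4\sigma^2/|S|^2$ values of $(a_s,a_s')$ then give a correlated pair. Hence, by (a), the correlated pairs have measure at most $u^2K\rho\kappa$.

For a simple test, $\varphi$ depends only on $(a_s,a_s')$. So at most $K$ values of $(a_s,a_s')$ occur in total, and by (c) the measure is at most $K\Delta^2\rho\sqrt\kappa$. Comparing each bound with $\rho\Delta^{-1/2}/2$ proves the claim.
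\end{proof}

Over all scales $r$ and both $T$ and $T'$, there are $O(4^b\log^4N)\le\Delta$ tests at time $t$. Let $E_0^B(t)$ be the union of those failure sets that have size at most $\Delta^{11}\sigma^{1/2}$. Let $E_1^B(t)$ be the union of those that have size at most $\Delta^{11}(\sigma u)^{1/3}$. These sets have the sizes required in Lemma~\ref{lem:single}.

\paragraph{Contraction at one scale.}
Now fix $v_1,\dots,v_b$ and $J_1\subseteq J_0$ as in the lemma, and put $g:=|J_0|+|J_1|\le2b$. Let $P$ be the projection onto $U'\times U'$, so that $B'$ and $PBP$ have the same nonzero singular values. A test at time $t$ \emph{passes} if $v_t$ is outside its failure set.

\begin{claim}\label{clm:shrink}
Let $Y$ be a piece and let $L_1,L_2\subseteq[b]$. If every test $(Y,I_1,I_2)$ with $I_1\subseteq L_1$ and $I_2\subseteq L_2$ passes, then $s_r(PY)^2\le2\cdot2^{-|L_1|-|L_2|}$.
\end{claim}

\begin{proof}
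The average of $D_{I_1,I_2}$ over all $I_1\subseteq L_1$ and $I_2\subseteq L_2$ is a coordinate projection $\widetilde P$, whose range contains that of $P$. The term with $I_1=I_2=\emptyset$ contributes a matrix of norm at most $2^{-|L_1|-|L_2|}$ to $Y^\top\widetilde PY$. The other terms together have Frobenius norm at most $\rho^{1/2}\Delta^{-1/4}$. By~\eqref{eq:weyl},
\[
s_r(PY)^2\le s_r(Y^\top\widetilde PY)\le2^{-|L_1|-|L_2|}+(\rho/r)^{1/2}\Delta^{-1/4},
\]
and the last term is at most $2^{-2b}$.
\end{proof}

\begin{claim}\label{clm:block}
For all classes $R$ of $T$ and $R'$ of $T'$, we have $s_{33(r-1)+1}(PRBR'P)\le33\cdot2^{-g/2}\tau$.
\end{claim}

\begin{proof}
If $R$ is light, then $s_r(RT)\le(\rho/(r\Delta))^{1/2}\le2^{-b}$, and the claim follows from~\eqref{eq:svd} and~\eqref{eq:weyl}. The same applies if $R'$ is light. So let both be heavy.

Suppose that $\kappa\kappa'\ge\Delta^{40}\sigma^{-4}$. The entries of $B$ are signs, and $|R||R'|\le4\rho^2/(hh')=4\rho(\kappa\kappa')^{-1/2}$. By~\eqref{eq:weyl} and~\eqref{eq:tau},
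\[
s_r(RBR')\le2(\rho/r)^{1/2}(\kappa\kappa')^{-1/4}\le N^{o(1)}\sigma\Delta^{-10}\le2^{-b}\tau ,
\]
which suffices.

We may now assume that $\kappa\kappa'<\Delta^{40}\sigma^{-4}$ and, by symmetry, that $\kappa\le\kappa'$. Then
\begin{equation}\label{eq:kappa}
\sqrt\kappa\le\Delta^{10}/\sigma,\qquad\min\{u^2\kappa,\sqrt{\kappa'}\}\le(u^2\kappa\kappa')^{1/3}\le\Delta^{14}u^{2/3}\sigma^{-4/3}.
\end{equation}
Let $Y$ and $Y'$ be pieces of $R$ and $R'$. By Claim~\ref{clm:failure} and the first bound in~\eqref{eq:kappa}, the failure set of a simple test of $Y$ at time $t$ is contained in $E_0^B(t)$. So all simple tests of $Y$ at times in $J_0$ pass. There are two cases, according to which term attains the minimum in~\eqref{eq:kappa}.
\begin{itemize}
\item The minimum is $\sqrt{\kappa'}$. Then the failure sets of the simple tests of $Y'$ are contained in $E_1^B(t)$, so these tests pass at times in $J_1$. Apply Claim~\ref{clm:shrink} to $Y$ with $J_0$ in its good slot, and to $Y'$ with $J_1$ in its good slot. Use the empty set in the other slots.
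\item The minimum is $u^2\kappa$. Then the failure sets of all tests of $Y$ are contained in $E_1^B(t)$, so these tests pass at times in $J_1$. Apply Claim~\ref{clm:shrink} to $Y$ with $J_0$ in its good slot and $J_1$ in its other slot. Each test involved has its time in $J_1$, or is simple with its time in $J_0$. For $Y'$ use only $\|PY'\|\le1$.
\end{itemize}
In both cases,
\[
s_{2r-1}\big(PY\Sigma Y'^\top P\big)\le\tau\,s_r(PY)\,s_r(PY')\le2\cdot2^{-g/2}\tau .
\]
Add up the at most $16$ pairs of pieces and the two remaining terms of~\eqref{eq:svd}, using~\eqref{eq:weyl}.
\end{proof}

\paragraph{Combining the scales.}
Sum Claim~\ref{clm:block} over all pairs of classes. For some integer $q=O(\log^6N)$ and every scale $r$, we get
\[
s_{q(r-1)+1}(B')\le q\,2^{-g/2}\|B\|_p\,r^{-1/p}.
\]
Given $i\le N^2$, let $r$ be the largest power of two with $q(r-1)<i$. Then $r\le i<2qr$, so $s_i(B')^p\le(q\,2^{-g/2}\|B\|_p)^p\cdot2q/i$. Summing over $i$ gives
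\[
\|B'\|_p\le q\cdot O(q\log N)^{1/p}\cdot2^{-g/2}\|B\|_p\le(\log^7N)\,2^{-g/2}\|B\|_p ,
\]
since $p\ge2400$. This proves Lemma~\ref{lem:single}. \qed

\section{Proofs of the impossibility results}\label{sec:hard}

\subsection{Sampling and counting}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\eps:=\alpha/d-1\in(0,1]$, so that $k\ge(1+\eps)\log N$ and
\begin{equation}\label{eq:base}
N2^{-(k-1)/2}\le2N^{1/2-\eps/2}.
\end{equation}
We are given a graph on $n_0$ vertices, which is either purely random or has a planted clique of size $\lceil n_0^{1/2-\eps/4}\rceil$. Put $n:=\lfloor n_0/d\rfloor$, and let $G_1,\dots,G_d$ be the subgraphs induced on $d$ fixed disjoint sets of $n$ vertices.

In the random case we obtain a random input. By~\eqref{eq:base} and Markov's inequality, with high probability $Z_k\le N^{(1/2-7\eps/16)k}$. By a first moment bound, with high probability there is also no solution of size $\lceil3\log N\rceil$.

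In the planted case, condition on the planted set. With high probability it has $K_i=\Theta(n^{1/2-\eps/4})$ vertices in $G_i$. Call an element of $V$ \emph{inner} if all its coordinates are planted, and call a solution inner if all its entries are. There are $\Pi:=\prod_iK_i=\Theta(N^{1/2-\eps/4})$ inner elements, and the number of inner solutions of size $k$ is
\[
\prod_i(K_i)_k=(1-o(1))\Pi^k\ge N^{(1/2-5\eps/16)k}.
\]

Consider a sequence without collisions in which exactly $j\ge1$ entries are not inner. At least $j(k-1)/2$ pairs of positions involve these entries. The corresponding values of $w$ are independent uniform signs, since each involves its own unplanted edge. By~\eqref{eq:base}, the expected number of solutions that are not inner is at most
\[
\sum_{j\ge1}\binom kj\Pi^{k-j}\big(2N^{1/2-\eps/2}\big)^j=\Pi^k\Big(\big(1+O(N^{-\eps/4})\big)^k-1\Big)=o(\Pi^k).
\]
Moreover, for a fixed inner solution $x$, the probability that $U(x)$ contains an element that is not inner is at most $N2^{-k}=o(1)$. So with high probability, all but an $o(1)$ fraction of the solutions $x$ are inner and have only inner elements in $U(x)$. Any greedy extension of such an $x$ reaches size $\lceil3\log N\rceil$.

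Given the planted set, the law of the input has density at most $2^{\sum_iK_i^2}=2^{o(n)}$ with respect to the uniform law. So in both cases the input avoids, with high probability, the $2^{-n}$ fraction on which the algorithm may be incorrect.

Let the polynomial $t(n)$ bound the expected running time on a random input. Run the algorithm $n$ times independently, with a limit of $n^2t(n)$ steps per run. Answer ``planted'' if some run exceeds the limit. In the random case this has probability at most $1/n$. If all runs finish, decide as follows.
\begin{itemize}
\item For a counter with error factor at most $N^{\eps k/20}$, answer ``planted'' exactly when the median estimate exceeds $N^{(1/2-3\eps/8)k}$.
\item For a sampler, answer ``planted'' exactly when some output is a solution whose greedy extension reaches size $\lceil3\log N\rceil$.
\end{itemize}
Without the time limit, the median would be accurate with high probability. Likewise, in the planted case each run of the sampler would produce such a solution with probability at least $1/2-o(1)$. The time limit can only change an answer to ``planted''. So both error probabilities tend to $0$, contradicting Conjecture~\ref{conj:pc}.
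\end{proof}

\subsection{Completion and Karp's problem}

From now on $d=2$. Given a solution $y$ of size $j$, the \emph{signature} of any other vertex of $G_i$ is its adjacency vector to $y_1^i,\dots,y_j^i$. Thus $U(y)$ consists of the pairs of vertices with equal signatures. If $U\subseteq U(y)$ has no collisions, then distinct pairs of its elements involve distinct edges. The extensions of $y$ inside $U$ are the cliques of the \emph{compatibility graph} on $U$.

\begin{lemma}\label{lem:second}
If $\alpha<4$ and $k=\lceil\alpha\log n\rceil$, then a random input satisfies $\E Z_k^2=(1+o(1))(\E Z_k)^2$.
\end{lemma}

\begin{proof}
For a graph $H$ on $[k]$, let $t_i(H)$ be the average of $\prod_{ab\in E(H)}W_{G_i}(f(a),f(b))$ over injections $f:[k]\to[n]$. Expanding the indicator of being a solution gives $Z_k/\E Z_k=\sum_Ht_1(H)t_2(H)$.

Suppose that, after deleting isolated vertices, $H$ has $v$ vertices and $a$ automorphisms. Then $\E\,t_i(H)t_i(H')$ equals $a/(n)_v$ if $H'\cong H$, and $0$ otherwise. The isomorphism class of $H$ has $(k)_v/a$ members, so it contributes $((k)_v/(n)_v)^2$ to the normalized second moment. Therefore
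\[
\frac{\E Z_k^2}{(\E Z_k)^2}\le1+\sum_{v=2}^k2^{\binom v2}(k/n)^{2v}\le1+\sum_{v\ge2}\big(k^2n^{\alpha/2-2}\big)^v=1+o(1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
For part 1, Theorem~\ref{thm:alg} shows that the given entries are within total variation distance $o(1)$ of the first $j$ choices of \greedy{}. It also shows that \greedy{} succeeds with high probability.

For part 2, let $\beta:=\min\{1/4,(\alpha-2)/2\}$ and set
\[
j:=\lceil(2-\beta)\log n\rceil,\qquad m:=n^22^{-j}\in(n^\beta/2,n^\beta],\qquad K:=k-j\ge3\log m-1 .
\]
Suppose that a polynomial-time algorithm solves $(k,j)$-completion with probability bounded away from $0$.

In the \emph{planted model}, we choose a uniform sequence $x$ of length $k$ without collisions, and condition the input on $x$ being a solution. The input then has density $Z_k/\E Z_k$, and given the input, $x$ is a uniform solution. By Lemma~\ref{lem:second}, this model is within total variation distance $o(1)$ of the original one. So the algorithm also succeeds in it with probability bounded away from $0$.

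In the planted model, let $\mathcal D$ consist of $y=(x_1,\dots,x_j)$ and the status of all vertex pairs that meet a vertex of $y$. We can sample $\mathcal D$ efficiently, and it determines $U:=U(y)$. The signatures are independent and uniform, except that they agree within each of the $K$ hidden entries of $x$. The expected number of colliding pairs in $U$ is $O(n^34^{-j}+Kn2^{-j})=n^{-\Omega(1)}$. For vertices outside $x$, the events that two signatures agree are pairwise independent. So with probability $1-n^{-\Omega(1)}$, the set $U$ has no collisions and $|U|=(1\pm m^{-1/4})m$. Call $\mathcal D$ \emph{good} in this case.

Given a good $\mathcal D$, the hidden entries form a uniform $K$-subset of $U$. The compatibility graph on $U$ therefore has law $\mathbb G(|U|,1/2,K)$. Given this graph as well, the remaining edges are uniform subject to producing it. So from $\mathcal D$ and a sample of $\mathbb G(|U|,1/2,K)$, we can efficiently generate an instance with the correct conditional law. A completion of this instance is a $K$-clique in the sample.

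We now distinguish $\mathbb G(n_0,1/2)$ from $\mathbb G(n_0,1/2,\lceil n_0^{1/3}\rceil)$. Let $n$ be the least sufficiently large integer with $m/K\ge n_0^{2/3}$. Then $n=n_0^{\Theta(1)}$ and $m/K=(1+O(1/K))n_0^{2/3}$. Draw $K^2$ independent copies of $\mathcal D$. With high probability all are good. For each copy, take a fresh set of $|U|$ vertices of the given graph, use the induced subgraph as the compatibility graph, and run the algorithm. Answer ``planted'' if it ever yields a $K$-clique.

In the random case, the probability that one of these subgraphs contains a $K$-clique is at most $K^2(2m)^K2^{-\binom K2}=o(1)$. In the planted case, the clique has size $o(\sqrt{n_0})$ and the sets cover an $o(1)$ fraction of the vertices. So the numbers of planted vertices in the sets are within total variation distance $o(1)$ of independent Poisson variables with means $K+O(1)$. Each of these equals $K$ with probability $\Omega(K^{-1/2})$, and the subgraph then has law $\mathbb G(|U|,1/2,K)$. We thus have $K^2$ independent attempts, each succeeding with probability $\Omega(K^{-1/2})$. One of them succeeds with high probability, contradicting Conjecture~\ref{conj:pc}.
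\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:karp}]
Fix a small $\eta>0$ and let $j:=\lceil(1+\eta)\log n\rceil$. By Theorem~\ref{thm:alg}, with high probability \greedy{} finds a solution $y$ of size $j$ within the first halves of the two vertex sets.

Reveal the signatures of the vertices in the second halves. By pairwise independence, with high probability these halves contain $\Theta(n^{1-\eta})$ pairs with equal signatures. The expected number of collisions among them is $O(n^34^{-j})=O(n^{1-2\eta})$. Discarding all colliding elements leaves a set of size $m=\Theta(n^{1-\eta})$.

The edges inside the second halves have not been examined, so the compatibility graph on this set is distributed as $\mathbb G(m,1/2)$. Run the assumed algorithm on its complement and append the output to $y$. With high probability this gives a solution of size at least
\[
j+(1+\eps)\log m\ge(2+\eps-\eps\eta)\log n-O(1),
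\]
which exceeds $(2+\eps')\log n$ when $\eta$ is small enough.
\end{proof}

\begin{thebibliography}{GKW25}
\small

\bibitem[ACO08]{ACO08} D. Achlioptas and A. Coja-Oghlan. Algorithmic barriers from phase transitions. \emph{FOCS}, 2008.

\bibitem[AKS98]{AKS98} N. Alon, M. Krivelevich, and B. Sudakov. Finding a large hidden clique in a random graph. \emph{Random Structures \& Algorithms} 13, 1998.

\bibitem[AMP16]{AMP16} K. Ahn, D. Medarametla, and A. Potechin. Graph matrices: norm bounds and applications. arXiv:1604.03423.

\bibitem[AR05]{AR05} N. Alon and V. R\"odl. Sharp bounds for some multicolor Ramsey numbers. \emph{Combinatorica} 25, 2005.

\bibitem[CD23]{CD23} S. Chatterjee and P. Diaconis. Isomorphisms between random graphs. \emph{J. Combin. Theory Ser. B} 160, 2023.

\bibitem[DF14]{DF14} K. Dixit and M. F\"urer. Counting cliques and clique covers in random graphs. arXiv:1411.6673.

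\bibitem[EG25]{EG25} A. El Alaoui and D. Gamarnik. Hardness of sampling solutions from the symmetric binary perceptron. \emph{Random Structures \& Algorithms}, 2025.

\bibitem[EMS22]{EMS22} A. El Alaoui, A. Montanari, and M. Sellke. Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization. \emph{FOCS}, 2022.

\bibitem[GKW25]{GKW25} D. Gamarnik, E. C. K{\i}z{\i}lda\u{g}, and L. Warnke. Optimal hardness of online algorithms for large independent sets. Preprint, 2025.

\bibitem[GM75]{GM75} G. R. Grimmett and C. J. H. McDiarmid. On colouring random graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 77, 1975.

\bibitem[GRS26]{GRS26} D. Gamarnik, M. Z. R\'acz, and G. Schoenbach. Optimal hardness of online algorithms for large common induced subgraphs. arXiv:2605.03893.

\bibitem[GS17]{GS17} D. Gamarnik and M. Sudan. Limits of local algorithms over sparse random graphs. \emph{Ann. Probab.} 45, 2017.

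\bibitem[HMX21]{HMX21} J.-T. Hsieh, S. Mohanty, and J. Xu. Certifying solution geometry in random CSPs: counts, clusters and balance. arXiv:2106.12710.

\bibitem[Jer92]{Jer92} M. Jerrum. Large cliques elude the Metropolis process. \emph{Random Structures \& Algorithms} 3, 1992.

\bibitem[JP00]{JP00} A. Juels and M. Peinado. Hiding cliques for cryptographic security. \emph{Designs, Codes and Cryptography} 20, 2000.

\bibitem[Kar76]{Kar76} R. M. Karp. The probabilistic analysis of some combinatorial search algorithms. In \emph{Algorithms and Complexity: New Directions and Recent Results}, 1976.

\bibitem[Ku\v{c}95]{Kuc95} L. Ku\v{c}era. Expected complexity of graph partitioning problems. \emph{Discrete Appl. Math.} 57, 1995.

\bibitem[KV02]{KV02} M. Krivelevich and V. H. Vu. Approximating the independence number and the chromatic number in expected polynomial time. \emph{J. Comb. Optim.} 6, 2002.

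\bibitem[LPPV26]{LPPV26} T. Le, A. Pavan, X. P\'erez-Gim\'enez, and N. V. Vinodchandran. Cliques, quasi-cliques, and bicliques in random graphs: sampling and algorithms. arXiv:2611.28307.

\bibitem[LS24]{LS24} S. Li and T. Schramm. Some easy optimization problems have the overlap-gap property. arXiv:2411.01836.

\bibitem[MPW15]{MPW15} R. Meka, A. Potechin, and A. Wigderson. Sum-of-squares lower bounds for planted clique. \emph{STOC}, 2015.

\bibitem[Ras94]{Ras94} L. E. Rasmussen. Approximating the permanent: a simple approach. \emph{Random Structures \& Algorithms} 5, 1994.

\bibitem[RV17]{RV17} M. Rahman and B. Vir\'ag. Local algorithms for independent sets are half-optimal. \emph{Ann. Probab.} 45, 2017.

\bibitem[Tho87]{Tho87} A. Thomason. Pseudo-random graphs. \emph{Ann. Discrete Math.} 33, 1987.

\bibitem[Wei21]{Wei21} A. S. Wein. Optimal low-degree hardness of maximum independent set. \emph{Math. Stat. Learn.} 4, 2021.

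\end{thebibliography}

\end{document}
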